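\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PHI}{\mathrm{PHI}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}

\title[Kan-type mixing]{Topological mixing of Kan-type partially hyperbolic diffeomorphisms}
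\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study boundary-preserving $C^2$ partially hyperbolic diffeomorphisms
with interval center leaves on thickened nilmanifolds. If such a map is
analytic, or has an isolated periodic point on the boundary, then
transitivity and mixing are both equivalent to the existence of orbits
travelling in each direction between the two boundary components.
We also prove that Kan's example is mixing, and remains so under all
$C^1$-small boundary-preserving perturbations.
\end{abstract}

\maketitle

\section{Introduction}

Kan \cite{Kan94} introduced in 1994 the following partially hyperbolic
diffeomorphism of $\mathbb{T}^2\times[0,1]$:
\begin{equation}\label{Kan}
F(x,y,t)=\Big(3x+y,\ 2x+y,\ t+\frac{t(1-t)}{32}\cos(2\pi x)\Big).
\end{equation}
He also gave a non-invertible version on the cylinder. Statistically,
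these systems split in two. Each boundary component carries a physical
measure, and both basins have positive volume in every open set.

Topologically, they do not split. A map $F$ is \emph{transitive} if, for
all nonempty open sets $U,V$, one has $F^n(U)\cap V\ne\varnothing$ for
some $n>0$. It is \emph{mixing} if this holds for all large $n$.
On the cylinder, transitivity is treated in
\cite[Proposition 11.2]{BDV05}, and Gan and Shi \cite{GS19} proved
$C^2$-robust mixing.

In the invertible case, Cheng, Gan and Shi \cite{CGS18} obtained robustly
transitive variants of \eqref{Kan} by adding a blender. Xia \cite{Xia23}
proved that \eqref{Kan} itself is transitive. His theorem covers the
$C^2$ Kan-type skew products for which two boundary multipliers have
rationally independent logarithms. Li, Shi and Xia \cite{LSX} removed
this arithmetic condition. They showed that, for $k\ge2$, $C^k$-robust
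transitivity is equivalent to \emph{boundary interconnection}, a
configuration of four hyperbolic periodic points recalled in
Section~\ref{s:class}. Li and Xia \cite{LX} then allowed the four points
to be parabolic. Under this \emph{weak boundary interconnection} they
proved that all iterates of an analytic skew product are transitive.

Mixing has remained open. In \cite[Section 1]{LX} it is recorded as
unknown even under boundary interconnection, and a gap is reported in a
recently announced proof for Kan-type skew products. Moreover, the
robustness in \cite{LSX} requires the perturbed map to be $C^2$.
This paper addresses both points.

Let $N$ be a closed connected nilmanifold, for instance a torus. Put
$M=N\times[0,1]$, $M_i=N\times\{i\}$ and $M^\circ=N\times(0,1)$.
Let $\Diff^r_\partial(M)$ be the space of $C^r$ diffeomorphisms
preserving $M_0$ and $M_1$. Let $\PHI^r(M)$ consist of those that are
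partially hyperbolic with interval center leaves
(Definition~\ref{d:PHI}). We call $F$ \emph{traversing} if, for all
neighborhoods $O_0$ of $M_0$ and $O_1$ of $M_1$, there are $m,n\ge0$ with
\[
F^m(O_0)\cap O_1\ne\varnothing\quad\text{and}\quad
F^n(O_1)\cap O_0\ne\varnothing .
\]
This is the analogue of a Birkhoff region of instability. A point of
period $m$ is called \emph{isolated} if it is an isolated fixed point of
$F^m$.

\begin{maintheorem}\label{A}
Let $F\in\PHI^2(M)$. Assume that $F$ has an isolated periodic point on
$\partial M$, or that $F$ is real analytic. Then the following are
equivalent:
\begin{enumerate}
\item $F$ is topologically mixing;
\item $F$ is topologically transitive;
\item $F$ is traversing.
\end{enumerate}
\end{maintheorem}

The maps proved transitive in \cite{Xia23,LSX,LX} are all traversing and
have isolated periodic points on the boundary, so they are all mixing.
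Theorem~\ref{A} needs only one such point, and its center dynamics may
be infinitely tangent to the identity. For analytic maps the theorem is
an unconditional characterization of transitivity.

\begin{maintheorem}\label{B}
Let $F\in\PHI^2(M)$ be boundary interconnected. Assume that some center
leaf contains both a periodic point of $M^\circ$ and a non-periodic
point. Then every map in some neighborhood of $F$ in
$\Diff^1_\partial(M)$ is topologically mixing.
\end{maintheorem}

We do not know whether the assumptions on periodic points can be dropped
from Theorem~\ref{A} for smooth maps, or from Theorem~\ref{B}.

\begin{maincor}\label{C}
Let $F(x,t)=(Ax,\phi_x(t))$ be a skew product in $\PHI^2(M)$. If $A$ has
fixed points $p,q$ with $\phi_p(t)<t<\phi_q(t)$ on $(0,1)$, then $F$ is
mixing. Kan's example \eqref{Kan} is $C^1$-robustly mixing in
$\Diff^1_\partial(\mathbb{T}^2\times[0,1])$.
\end{maincor}

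\begin{proof}
The orbits over $p$ and $q$ make $F$ traversing, and $(p,0)$ is
isolated, so Theorem~\ref{A} applies. The map \eqref{Kan} is boundary
interconnected through the leaves over $(\frac12,0)$ and $(0,0)$.
Its base map exchanges $(0,\frac12)$ and $(\frac12,\frac12)$. The return
map of the leaf over $(0,\frac12)$ has derivative
$\frac{33}{32}\cdot\frac{31}{32}<1$ at both ends. Hence it has an
interior fixed point and is not the identity, so Theorem~\ref{B} applies.
\end{proof}

As in \cite{BDV05,GS19,Xia23,LSX,LX}, we push open sets to the boundary
along a periodic leaf and compare them by holonomy. The cohomological
obstruction in Lemma~\ref{l:barrier} is a nonlinear counterpart of
results on real cocycles in \cite{NP05,GSX22}. The main new arguments are
Steps 4 and 5 of Section~\ref{s:mix}, which need no Taylor expansion at
the boundary, and Step 6, which gives intersections at all large times.
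Theorem~\ref{B} uses an interior version of the property SH of Pujals and
Sambarino \cite{PS06}. We obtain it by combining almost isometric moves
with one source of expansion, an idea going back to \cite{GI00}.

\section{Preliminaries}

\subsection{Partially hyperbolic maps with interval center leaves}
\label{s:class}

\begin{defn}[{\cite[Definitions 1.2 and 1.4]{LSX}}]\label{d:PHI}
A map $F\in\Diff^r_\partial(M)$ belongs to $\PHI^r(M)$ if it is pointwise
partially hyperbolic with splitting $E^s\oplus E^c\oplus E^u$, it is
dynamically coherent, and every center leaf is an arc joining $M_0$ to
$M_1$ and transverse to both.

It is \emph{boundary interconnected} if there are periodic points
$p_i,q_i\in M_i$ such that $p_0,q_1$ have negative center exponent,
$p_1,q_0$ have positive center exponent, and
$W^u(p_1)\cap W^s(p_0)$ and $W^u(q_0)\cap W^s(q_1)$ are nonempty.
\end{defn}

Both conditions are open in $\Diff^1_\partial(M)$, see \cite{HPS77} and
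\cite[Remarks 1.3 and 1.6]{LSX}. Boundary interconnected maps are
traversing. Each of these properties passes from $F$ to $F^m$, $m\ne0$.

Identify $N$ with $M_0$. Then $A=F|_N$ is Anosov. We denote its
foliations by $\cL^s,\cL^u$, their leaf distances by $d_s,d_u$, and open
leaf balls by $\cL^\sigma_R(x)$. By the Franks--Manning theorem
\cite{Ma74}, $A$ is conjugate to a hyperbolic affine automorphism.
Hence it is mixing and has the following properties.
\begin{enumerate}
\item[(A1)] There is $R_0$ such that, for all $x,x'$, the ball
$\cL^u_{R_0}(x)$ meets $\cL^s_1(x')$ and $\cL^s_{R_0}(x)$ meets
$\cL^u_1(x')$.
\item[(A2)] In the universal cover, each stable leaf meets each unstable
leaf exactly once.
\item[(A3)] No nonzero homomorphism $\pi_1(N)\to\R$ is invariant under
$A_*$.
\end{enumerate}
For the closing lemma, specification and the Liv\v{s}ic theorem we refer
to \cite{KH95}.

Let $\pi:M\to N$ be the projection along center leaves and let
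$I_x=\pi^{-1}(x)$. The \emph{height} $t(w)$ is the length of the center
arc from $\pi w$ to $w$. Put
\[
\varphi=\log\|DF|_{E^c}\|,\qquad \varphi_n=\sum_{0\le i<n}\varphi\circ F^i.
\]
Fix $\lambda<1$ with $\|DF|_{E^s}\|\le\lambda\min(1,e^\varphi)$ and
$\|DF^{-1}|_{E^u}\|\le\lambda$. For $\sigma=s,u$ and
$x'\in\cL^\sigma(x)$, the strong foliation $\W^\sigma$ defines an
increasing holonomy homeomorphism $H^\sigma_{x,x'}:I_x\to I_{x'}$.
For $X\subset M$ we write
\[
\W^\sigma_R(X)=\{H^\sigma_{\pi w,x}(w):\ w\in X,\ x\in\cL^\sigma_R(\pi w)\},
\qquad \W^\sigma(X)=\bigcup_R\W^\sigma_R(X).
\]
These sets are open if $X$ is. A \emph{$\sigma$-disc} is a set
$\W^\sigma_r(w)$ with $r>0$ and $w\in M^\circ$.

Suppose that $d(A^ix,A^iq)\le\epsilon$ for $0\le i\le n$, with $\epsilon$
small. Following the orbit of the point
$\cL^u_{loc}(x)\cap\cL^s_{loc}(q)$, we get
\begin{equation}\label{e:shadow}
F^n|_{I_q}=H_2\circ F^n|_{I_x}\circ H_1,
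\end{equation}
where each $H_i$ is composed of two holonomies over distances
$O(\epsilon)$.

Fix $K=N\times[\varepsilon,1-\varepsilon]$, with $\varepsilon>0$ so small
that neither component of $M\setminus\inte K$ meets the image of the
other.

\begin{lem}\label{l:steer}
Let $F\in\PHI^1(M)$ be traversing and let $\cD$ be a $u$-disc.
\begin{enumerate}
\item[(a)] Let $R>0$, and let $O$ be $\inte K$ or a neighborhood of $M_0$
or of $M_1$. For infinitely many $n>0$, the set $F^n\cD$ contains
$\W^u_R(v)$ for some $v\in O$.
\item[(b)] Some point of $\cD$ has forward orbit relatively compact in
$M^\circ$.
\end{enumerate}
The same holds for $s$-discs and $F^{-1}$.
\end{lem}

\begin{proof}
(a) After halving the radius of $\cD$, it suffices to show that $F^n\cD$
meets $O$ infinitely often. Some iterate of $\cD$ contains a disc
$\cD'=\W^u_{R_0}(w)$. The set $\W^s_1(\cD')$ is relatively compact in
$M^\circ$ and meets every center leaf. So every point $v$ close enough to
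$M_1$ lies above a point $v'\in\W^s_1(\cD')$ of its center leaf. Choose
such a $v$ and $n\ge0$ with $F^nv$ very close to $M_0$. Then $F^nv'$ is
close to $M_0$, and hence so is a point of $F^n\cD'$. These times $n$ are
unbounded, since each $F^n\cD'$ is relatively compact in $M^\circ$.
The case of $M_1$ is symmetric. Applying the two cases in succession
gives orbits crossing $\inte K$ at arbitrarily late times.

(b) By (a), for each $w\in K$ there are $n\ge1$ and $w'\in\inte K$ with
$\overline{\W^u_1(w')}\subset F^n\W^u_1(w)$. The same $n$ works near $w$,
so $n$ can be chosen bounded on $K$. Iterating gives nested compact
subsets of $\cD$. A point of their intersection returns to
$\overline{\W^u_1(K)}$ with bounded gaps.
\end{proof}

\subsection{Regularity of the holonomies}

From now on $F\in\PHI^2(M)$.

\begin{thm}[{\cite[Theorem B]{PSW97}, see \cite[Lemma 2.1]{LSX}}]
\label{t:PSW}
The maps $H^\sigma_{x,x'}$ are $C^1$ diffeomorphisms. For each $R$, the
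derivative $(H^\sigma_{x,x'})'(w)$ is continuous on the compact set of
triples $(x,x',w)$ with $d_\sigma(x,x')\le R$ and $w\in I_x$.
\end{thm}

The bundle $E^c$, and hence $\varphi$, is $\beta$-H\"older for some
$\beta>0$. So for $w'\in\W^s_R(w)$ and $n\ge0$,
\begin{equation}\label{e:dist}
|\varphi_n(w)-\varphi_n(w')|\le C_R,\qquad
d(F^nw,F^nw')\le C_R\lambda^n\min(1,e^{\varphi_n(w)}).
\end{equation}
The corresponding distortion bound holds for $F^{-1}$ along $\W^u$.

Let $p\in N$ be a fixed point. Put $Y=\cL^u(p)$ and $f=F|_{I_p}$, and
parametrize $I_p$ by height. Let $D_0\subset Y$ be the closed ball of
radius $R_0$ about $p$. By (A2), $Y$ is the space of stable leaves of the
universal cover. So $\Gamma=\pi_1(N,p)$ acts on $Y$, and the orbit of $y$
is $Y\cap\cL^s(y)$. The points of $\Gamma p$ are called
\emph{homoclinic}; they are dense in $Y$. For fixed $\gamma$, the
distance $d_s(y,\gamma y)$ is continuous in $y$. Conversely, the pairs
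$y,y'$ in a compact subset of $Y$ with $d_s(y,y')\le R$ satisfy
$y'=\gamma y$ with $\gamma$ in a finite set. Define
\[
T_{\gamma,y}=H^u_{\gamma y,p}\circ H^s_{y,\gamma y}\circ H^u_{p,y}:I_p\to I_p .
\]
This map depends continuously on $y$ in the $C^1$ topology, and
\begin{equation}\label{e:cocycle}
T_{\gamma\gamma',y}=T_{\gamma,\gamma'y}\circ T_{\gamma',y},\qquad
T_{A_*\gamma,Ay}\circ f=f\circ T_{\gamma,y}.
\end{equation}
For $z=\gamma p$ we put $H_z=H^s_{z,p}\circ H^u_{p,z}=T_{\gamma,p}^{-1}$.
The next estimate is a variant of \cite[Lemma 2.2]{LSX}.

\begin{lem}\label{l:twist}
There is $\kappa\in(0,1)$ with the following property. For every
$\gamma\in\Gamma$, $R>0$ and compact $D\subset Y$, there is $C$ such that
$\sup|T_{\gamma,y}-T_{\gamma,y'}|\le C\kappa^n$ whenever $y,y'\in D$,
$n\ge0$ and $d_u(A^ny,A^ny')\le R$.
\end{lem}

\begin{proof}
By (A2) and compactness of $N$, the distance
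$d_u(A^n\gamma y,A^n\gamma y')$ is also bounded. Given $t\in I_p$, put
$w=H^u_{p,y}(t)$, $w'=H^u_{p,y'}(t)$ and
\[
v=H^s_{y,\gamma y}(w),\qquad v'=H^s_{y',\gamma y'}(w'),\qquad
v''=H^u_{\gamma y,\gamma y'}(v).
\]
By Theorem~\ref{t:PSW} it suffices to bound the length of the center arc
$\alpha$ between $v'$ and $v''$. For $i\le n$, the values of $\varphi_i$
at these five points differ by a bounded amount. The length of a center
arc is comparable to the distance between its ends. So the path
$v',w',w,v,v''$ and \eqref{e:dist} give
\[
|F^i\alpha|\le C\big(\lambda^i\min(1,e^{\varphi_i(w)})+\lambda^{n-i}\big).
\]
Thus $\sum_{i\le n}|F^i\alpha|^\beta$ is bounded, and $F^m|_\alpha$ has
bounded distortion for $m\le n$. Hence
\[
|\alpha|\le Ce^{-\varphi_m(w)}|F^m\alpha|
\le C'\big(\lambda^m+e^{m\|\varphi\|_\infty}\lambda^{n-m}\big).
\]
Take $m=\lfloor\theta n\rfloor$ with $\theta>0$ small, depending only on
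$F$.
\end{proof}

\subsection{One-dimensional dynamics on a fixed leaf}\label{s:1d}

Assume that $f(t)<t$ on $(0,t_*)$ and $f(t_*)=t_*$. Put
$\chi=\varphi(p)\le0$. We use the coordinates of Koenigs and Szekeres
(see \cite{Na11}). Since the leaf $I_p$ need not be $C^2$, we include a
proof. The estimate on angles is of the kind used in \cite{PS00}.

\begin{lem}\label{l:coord}
There is a decreasing $C^1$ diffeomorphism $\Phi:\R\to(0,t_*)$ with
$f(\Phi(s))=\Phi(s+1)$ and the following behavior as $s\to+\infty$.
\begin{enumerate}
\item[(a)] If $\chi<0$, then $e^{-\chi s}\Phi(s)\to1$.
\item[(b)] If $\chi=0$, then $\rho=|\Phi'|$ satisfies
$\rho(s+u)/\rho(s)\to1$, locally uniformly in $u$. In particular
$\rho(s)\to0$ and $\log\rho(s)=o(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The series $\sum_k(\varphi\circ f^k-\chi)$ converges locally
uniformly on $[0,t_*)$. So $\Theta=\lim e^{-k\chi}f^k$ is a $C^1$
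diffeomorphism onto $[0,\infty)$, with $\Theta'(0)=1$ and
$\Theta\circ f=e^\chi\Theta$. Put $\Phi(s)=\Theta^{-1}(e^{\chi s})$.

(b) Let $\alpha\subset(0,t_*)$ be a compact arc and $d_k=|f^k\alpha|$.
Then $\sum d_k<\infty$. Work in a chart at $p$. For large $k$, let $a_k$
and $b_k$ be the oscillations of $E^{cu}$ and $E^{cs}$ on $f^k\alpha$.
Near $p$, the derivative $DF$ contracts the planes close to $E^{cu}(p)$,
and $DF^{-1}$ contracts those close to $E^{cs}(p)$. As $DF^{\pm1}$ are
Lipschitz, there is $\mu<1$ with
\[
a_{k+1}\le\mu a_k+Cd_k,\qquad b_k\le\mu b_{k+1}+Cd_{k+1}.
\]
Both sequences are bounded, so these inequalities make them summable.
The oscillation of $\varphi$ on $f^k\alpha$ is $O(a_k+b_k+d_k)$, so it is
summable too. Fix $t_0\in(0,t_*)$. Then
\[
\omega(t)=\exp\sum_{k\ge0}\big(\varphi(f^kt)-\varphi(f^kt_0)\big)
\]
is continuous and satisfies $\omega(ft)f'(t)=\omega(t)$. The oscillation
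of $\log\omega$ on $f^k\alpha$ tends to $0$. Put
$\Phi^{-1}(t)=c\int_t^{t_0}\omega$, with $c$ chosen so that
$\Phi^{-1}(ft_0)=1$.
\end{proof}

For an increasing $C^1$ diffeomorphism $Q$ of $I_p$, put
$\widehat Q=\Phi^{-1}\circ Q\circ\Phi$. This increasing map is defined on
an open interval unbounded above, and
\begin{equation}\label{e:slope}
\widehat Q'(s)=Q'(\Phi(s))\,\rho(s)/\rho(\widehat Q(s)).
\end{equation}
When $\chi=0$, Lemma~\ref{l:coord}(b) shows that, as $s\to+\infty$,
\begin{equation}\label{e:close}
|t-\Phi(s)|=o(\rho(s))\quad\Longrightarrow\quad\Phi^{-1}(t)=s+o(1).
\end{equation}

\begin{lem}\label{l:affine}
Let $\chi=0$ and let $J\ni0$ be a compact interval. Suppose that
$s_i\to\infty$, $\widehat Q_i(s_i)\to\infty$ and
$\widehat Q_i'(s_i)\to a\in(0,\infty)$. Suppose also that the oscillation
of $\log Q_i'$ on $\Phi(s_i+J)$ tends to $0$. Then $\widehat Q_i$ is
defined on $s_i+J$ for large $i$, and $\widehat Q_i'\to a$ uniformly
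there.
\end{lem}

\begin{proof}
By \eqref{e:slope}, $\widehat Q_i'(s)\to a$ uniformly over those
$s\in s_i+J$ with $|\widehat Q_i(s)-\widehat Q_i(s_i)|\le2a|J|$.
Integrating from $s_i$, we see that for large $i$ this bound is never
reached on $s_i+J$.
\end{proof}

\section{Kan-type mixing}\label{s:mix}

This section proves Theorem~\ref{A}. The implications
(1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate, so let $F$ be
traversing. Until Step 7 we assume that $\partial M$ contains an isolated
periodic point.

If $F^m$ is mixing for some $m\ne0$, then so is $F$. Also, a periodic
point with nonzero center exponent is isolated. After replacing $F$ by
some $F^m$ and possibly exchanging $M_0$ with $M_1$, we may therefore
assume that $p\in M_0$ is as in Section~\ref{s:1d} and that we are in one
of two cases:
\begin{itemize}
\item the \emph{hyperbolic case}, where $\chi<0$;
\item the \emph{neutral case}, where all periodic points of $M_0$ have
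zero center exponent.
\end{itemize}
A set of integers is \emph{thick} if it contains arbitrarily long blocks
of consecutive integers. Steps 1--5 show that $F$ or $F^{-1}$ has the
following property.
\begin{enumerate}
\item[(P)] For every nonempty open set $U$ and every $s$-disc $\cD$, the
set $\{n\ge0:F^nU\cap\cD\ne\varnothing\}$ is thick.
\end{enumerate}

\step{Step 1. Open sets seen from the leaf $I_p$.}

For $y\in Y$ and $s\in\R$ put $\langle y,s\rangle=H^u_{p,y}(\Phi(s))$,
and extend this notation to sets. Put
$g_{\gamma,y}=\widehat T_{\gamma,y}$ and $h_z=\widehat H_z$. Then,
wherever these are defined,
\[
F\langle y,s\rangle=\langle Ay,s+1\rangle,\quad
\langle\gamma y,g_{\gamma,y}(s)\rangle\in\W^s\langle y,s\rangle,\quad
\Phi(h_z(s))\in\W^s\langle z,s\rangle .
\]

\begin{lem}\label{l:disc}
Every $u$-disc $\cD$ meets $\W^s(\Phi(s_0))$ for some $s_0$. Moreover,
there is $R_1$ such that the following holds for any compact $D\subset Y$,
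any $\eta>0$ and all large $k$. For each $y\in D$ there are $s$ with
$|s-s_0|<\eta$ and $w\in\cD\cap\W^s_{R_1}\langle A^{-k}y,s\rangle$.
In particular, $F^kw\in\W^s_1\langle y,s+k\rangle$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:steer} and (A1), the iterates of $\cD$ contain points
over $\cL^s_{R_0}(p)$ arbitrarily close to $M_0$. Such points belong to
the invariant set $\W^s(\Phi(\R))$. This gives $s_0$. By continuity of
stable holonomy, for $y$ near $p$ the disc $\cD$ meets
$\W^s_{R_1}\langle y,s(y)\rangle$, with $R_1$ fixed and $s(y)\to s_0$ as
$y\to p$. Finally, $A^{-k}D$ shrinks to $p$.
\end{proof}

For a nonempty open set $U$, define
\[
\cE=\cE(U)=\{s\in\R:\Phi(s)\in\W^s(U)\}.
\]
This set is open, and it is nonempty by Lemma~\ref{l:disc}. Let
$J\subset\cE$ and $D\subset Y$ be compact. Some open set $\W^s_R(U)$
contains $\Phi(J)$, so it contains $\langle A^{-k}D,J\rangle$ for large
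$k$. Thus, for all large $k$,
\begin{equation}\label{e:strip}
\langle D,J+k\rangle\subset\W^s_1(F^kU).
\end{equation}
For these $k$ and every homoclinic $z\in D$ it follows that
\begin{equation}\label{e:return}
h_z(J+k)-k\subset\cE\qquad\text{if $h_z$ is defined on }J+k.
\end{equation}

Call $U$ \emph{wide} if $\cE(U)$ contains arbitrarily long intervals.
\emph{If every $U$ is wide, then $F$ has} (P). Indeed, let $\cD$ be an
$s$-disc and $J\subset\cE$ a long compact interval. By
Lemma~\ref{l:steer} and (A1), we have
$F^{-m}\cD\supset\W^s_1\langle y,s\rangle$ for some $m\ge0$, $y\in D_0$
and $s$ as large as we wish. By \eqref{e:strip}, $F^{k+m}U$ meets $\cD$
for every integer $k\in s-J$.

\step{Step 2. An obstruction to traversing.}

\begin{lem}\label{l:barrier}
There do not exist a sequence $k_j\to\infty$ and a function
$c:\Gamma\to\R$ such that, for every $\gamma$,
\[
g_{\gamma,y}(k_j+u)-(k_j+u)\longrightarrow c(\gamma)
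\]
locally uniformly in $(y,u)\in Y\times\R$.
\end{lem}

\begin{proof}
Suppose they exist. By \eqref{e:cocycle}, $c$ is an $A_*$-invariant
homomorphism, so $c=0$ by (A3). Put
\[
B_j=M_0\cup\W^s_1\langle D_0,[k_j,\infty)\rangle .
\]
By (A1) this is a neighborhood of $M_0$, and its closure misses $M_1$.
Let $w\in\W^s_1\langle y,s\rangle$ with $y\in D_0$ and $s\ge k_j$. Choose
$y'\in D_0\cap\cL^s_1(\pi Fw)$. Then $d_s(Ay,y')<2$, so $y'=\gamma Ay$
with $\gamma$ in a finite set independent of $w$ and $j$. We have
$Fw\in\W^s_1\langle y',g_{\gamma,Ay}(s+1)\rangle$, and for large $j$
\[
g_{\gamma,Ay}(s+1)\ge g_{\gamma,Ay}(k_j+1)\ge k_j .
\]
So $F(B_j)\subset B_j$, which is impossible for a traversing map.
\end{proof}

\step{Step 3. The hyperbolic case.}

By Lemma~\ref{l:coord}(a), as $s\to\infty$,
\begin{equation}\label{e:Delta}
g_{\gamma,y}(s)-s\longrightarrow
\Delta_\gamma(y):=\chi^{-1}\log T'_{\gamma,y}(0),
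\end{equation}
locally uniformly in $y$. Put $\tau_\gamma=\Delta_\gamma(p)$ and let
$\Sigma$ be the closure of $\{\tau_\gamma:\gamma\in\Gamma\}$.
By \eqref{e:cocycle},
\[
\tau_{\gamma A_*^{-n}(\gamma')}=\Delta_\gamma(A^{-n}\gamma'p)+\tau_{\gamma'}
\longrightarrow\tau_\gamma+\tau_{\gamma'},
\]
so $\Sigma$ is a semigroup.

Suppose that $\Sigma\subset a\Z$ for some $a$. The continuous function
$\Delta_\gamma$ then takes the values
$\tau_{\gamma\gamma'}-\tau_{\gamma'}\in a\Z$ on the dense set $\Gamma p$.
It is therefore constant, contradicting Lemma~\ref{l:barrier}. So the
group $\Sigma-\Sigma$ is dense. Take $a,b\in\Sigma$ with $b-a>0$ small.
Then $ma+i(b-a)\in\Sigma$ for $0\le i\le m$. Hence, for every $\eta>0$,
\begin{equation}\label{e:dense}
\{\tau_\gamma\}\text{ is $\eta$-dense in arbitrarily long intervals.}
\end{equation}
Letting $k\to\infty$ in \eqref{e:return}, with $z=\gamma p$, gives
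$\cE-\tau_\gamma\subset\cE$. Since $\cE$ contains an interval,
\eqref{e:dense} shows that $U$ is wide. Thus $F$ has (P).

\step{Step 4. The neutral case with a contracting holonomy.}

Assume that $\limsup_{s\to\infty}h_z'(s)<1$ for some $z=\gamma p$. We
show that $F^{-1}$ has (P). Fix a nonempty open set $V$, a $u$-disc $\cD$
and $L>0$.

There is $b>1$ with $g_{\gamma,p}'>b^2$ near $+\infty$. Let
$D\supset D_0$ be a closed ball about $p$ with $z$ in its interior. For
$y\in D$ and large $s$, put
\[
n=\lfloor(1-1/b)s\rfloor,\qquad y'=A^{-n}y,\qquad
Q=T_{\gamma,p}^{-1}\circ T_{\gamma,y'} .
\]
As $s\to\infty$ we have $Q'\to1$ uniformly. By Lemmas~\ref{l:twist} and
\ref{l:coord}(b), $\sup|Q-\mathrm{id}|\le C\kappa^n=o(\rho(s-n))$.
By \eqref{e:close} and \eqref{e:slope}, $\widehat Q$ becomes $C^1$-close
to the identity on $[s-n,s-n+L]$. Now
$g_{\gamma,y'}=g_{\gamma,p}\circ\widehat Q$ and $s-n\ge s/b$. So there is
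$S$ such that, for $s\ge S$ and $y\in D$,
\begin{gather*}
g_{\gamma,y'}'\ge b\ \text{ on }[s-n,s-n+L],\qquad g_{\gamma,y'}(s-n)\ge s,\\
\gamma y'\in D,\qquad \lambda^{-n}>1+d_s(y',\gamma y').
\end{gather*}
Let $s_0$ be given by Lemma~\ref{l:disc} for $\cD$. Increase $S$ so that
this lemma applies to $D$, $\eta=1$ and all $k\ge S-s_0$.

Call $(y,J)$ \emph{admissible} if $y\in D$, if $J\subset[S,\infty)$ is a
nontrivial compact interval, and if
$\W^s_1\langle y,J\rangle\subset F^{-m}V$ for some $m\ge0$. Admissible
pairs exist by Lemma~\ref{l:steer}, (A1) and the openness of $V$.
If $(y,J)$ is admissible, $|J|\le L$ and $s=\min J$, the displayed
properties show that $(\gamma y',g_{\gamma,y'}(J-n))$ is admissible. Its
interval has length at least $b|J|$. Hence some admissible pair has
$|J|>L$. For this pair, Lemma~\ref{l:disc} shows that $F^{k+m}\cD$ meets
$V$ whenever $[s_0+k-1,s_0+k+1]\subset J$. As $L$ is arbitrary, $F^{-1}$
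has (P).

\step{Step 5. The remaining neutral case.}

Now assume that $\limsup_{s\to\infty}h_z'(s)\ge1$ for every homoclinic
$z$. We show that every $U$ is wide. Suppose not, and let
$\ell\in(0,\infty)$ be the supremum of the lengths of intervals in
$\cE=\cE(U)$. We will construct a longer interval in $\cE$.

By the Liv\v{s}ic theorem, $\varphi|_N=\psi\circ A-\psi$ with $\psi$
continuous. Conjugate $H^\sigma_{x,x'}$ by $F^{\pm n}$ and let
$n\to\infty$. By Theorem~\ref{t:PSW} we find
$(H^\sigma_{x,x'})'(x)=e^{\psi(x')-\psi(x)}$. Thus
\begin{equation}\label{e:Livsic}
\sup_n\sup_N|\varphi_n|<\infty\qquad\text{and}\qquad T_{\gamma,y}'(0)=1 .
\end{equation}

\begin{lem}\label{l:forbid}
Let $D\subset Y$ be compact and $0<\eta<\min(1,\ell)/4$. There is $S>0$
with the following property. Let $z\in D$ be homoclinic, $n\ge0$ and
$Q=f^n\circ H_z$. Suppose that $s\ge S$, that $\widehat Q(s)\ge S$, and
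that $\log Q'$ oscillates by at most $1/S$ on $\Phi([s,s+S])$. Then
$|\widehat Q'(s)-1|\ne\eta$.
\end{lem}

\begin{proof}
Note that $\widehat Q=h_z+n$. If the lemma fails, Lemma~\ref{l:affine}
gives $a=1\pm\eta$, points $z_i\in D$ and $s_i\to\infty$ such that
$h_{z_i}'\to a$ uniformly on $[s_i,s_i+L]$, for every $L$. Take a compact
interval $J\subset\cE$ of length $\ell/2$ and an integer $m>\ell/\eta$.
Consider the first $m+1$ integers $k$ with $J+k\subset[s_i,\infty)$.
For large $i$, the intervals $h_{z_i}(J+k)-k$ lie in $\cE$ by
\eqref{e:return}. Their lengths tend to $a\ell/2>\eta$, and each is
displaced from the previous one by $a-1+o(1)$. Their union is thus an
interval longer than $m\eta>\ell$, a contradiction.
\end{proof}

\begin{lem}\label{l:fixed}
For every homoclinic $z$, as $s\to\infty$, we have $h_z'(s)\to1$, and
$s-h_z(s)$ tends to a finite limit $\tau(z)$. Moreover
$\cE-\tau(z)\subset\cE$.
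\end{lem}

\begin{proof}
Let $\eta$ be small. By Lemma~\ref{l:forbid} with $n=0$, the continuous
function $h_z'$ eventually avoids $1\pm\eta$. By assumption it cannot
stay below $1-\eta$. By \eqref{e:return} with $|J|>\ell/(1+\eta)$, it
cannot stay above $1+\eta$. So $h_z'\to1$.

Now take a compact interval $J\subset\cE$ with $|J|>\ell-\eta$. For large
$k$, the intervals $h_z(J+k)-k\subset\cE$ are longer than $\ell-2\eta$,
and consecutive ones overlap. Their union has length at most $\ell$, so
their left endpoints vary by at most $2\eta$. Since $h_z'\to1$ and $\eta$
is arbitrary, $s-h_z(s)$ converges. The last assertion follows from
\eqref{e:return}.
\end{proof}

We need the slope estimate for homoclinic points that vary with $s$.
Choose integers $k_j\ge j$ with
\[
\rho_j:=\rho(k_j)=\max\{\rho(k):k\in\Z,\ k\ge j\}.
\]
For each $L$ and all large $j$ we have $\rho\le2\rho_j$ on
$[k_j-L,\infty)$. Put $C_1=2/|\log\kappa|$ and
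$n_j=\lfloor C_1|\log\rho_j|\rfloor$, so that
$\kappa^{n_j}=O(\rho_j^2)$. For $y\in Y$ and $n\ge0$, use (A1) to choose
a homoclinic point $z_n(y)$ with
\[
d_u(A^nz_n(y),A^ny)<1,\qquad A^nz_n(y)\in\cL^s_{R_0}(p).
\]

\begin{lem}\label{l:long}
Let $D\subset Y$ be compact and $L,\eta>0$. For large $j$, for all
$y\in D$ and $z=z_{n_j}(y)$, the map $h_z$ is defined on $[k_j-L,\infty)$
and satisfies $|h_z'-1|<\eta$ there.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Let $S$ be given by
Lemma~\ref{l:forbid} for the closed $1$-neighborhood of $D$. Choose
$t_1>0$ such that $|\varphi(w)-\varphi(\pi w)|\le1/(2C_1)$ when
$t(w)\le t_1$. By \eqref{e:Livsic},
\begin{equation}\label{e:slow}
e^{\varphi_n(w)}\le C\rho_j^{-1/2}\qquad
\text{if $n\le n_j$ and $t(F^iw)\le t_1$ for $0\le i<n$.}
\end{equation}
Choose $S'\ge S$ such that the height is at most $t_1$ on
$\W^u_2\big(\W^s_{R_0}(\Phi([S',\infty)))\big)$.
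The constants below do not depend on $j$, $n$ or $y$.

Fix a large $j$. Write $z_n=z_n(y)$ and
\[
Q_n=f^n\circ H_{z_n}=H^s_{A^nz_n,p}\circ F^n\circ H^u_{p,z_n}.
\]
We prove by induction on $n=0,\dots,n_j$ that $\widehat Q_n$ is defined
on $[k_j-L,\infty)$ and satisfies there
\begin{equation}\label{e:ind}
\widehat Q_n>S',\qquad|\widehat Q_n'-1|<\eta .
\end{equation}
Assume this for all $i<n$, and let $s\ge k_j-L$. For $i<n$ we have
\[
F^i\langle z_n,s\rangle\in\W^u_2(F^i\langle z_i,s\rangle),\qquad
F^i\langle z_i,s\rangle\in\W^s_{R_0}\big(\Phi(\widehat Q_i(s))\big).
\]
So \eqref{e:slow} applies to $\langle z_n,s\rangle$ at all times up to
$n$. This has two consequences. First,
$Q_n'(\Phi(s))\le C\rho_j^{-1/2}$. Second, the arc $\Phi([s,s+S])$ has
length at most $2S\rho_j$, so its images under $F^i\circ H^u_{p,z_n}$,
$i\le n$, have length at most $C\rho_j^{1/2}$. By Theorem~\ref{t:PSW},
the oscillation of $\log Q_n'$ on this arc is at most
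\[
Cn_j\rho_j^{\beta/2}+o(1)\le1/S .
\]

By Lemma~\ref{l:fixed}, \eqref{e:ind} holds near $+\infty$. Let $s$
decrease. The map $\widehat Q_n$ stays defined as long as
$\widehat Q_n\ge S'$. So if the assertion fails, we reach a first point
$s\ge k_j-L$ where both inequalities in \eqref{e:ind} hold weakly and one
is an equality. Lemma~\ref{l:forbid} excludes equality in the second.
By \eqref{e:slope},
\[
\rho(\widehat Q_n(s))=\frac{Q_n'(\Phi(s))\rho(s)}{\widehat Q_n'(s)}
\le C\rho_j^{1/2}<\rho(S'),
\]
which excludes equality in the first.
\end{proof}

Put $c(\gamma)=\tau(\gamma p)$, so that $g_{\gamma,p}(s)-s\to c(\gamma)$.
Apply Lemma~\ref{l:barrier} to $k_j$ and $c$. Along a subsequence, we
obtain $\gamma\in\Gamma$, $\delta\in(0,\ell/2)$, points $y_j$ in a fixed
ball about $p$, and numbers $s_j=k_j+O(1)$ such that
\[
|g_{\gamma,y_j}(s_j)-s_j-c(\gamma)|\ge\delta .
\]
With $p$ in place of $y_j$, the left side tends to $0$. So after moving
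$y_j$ along a path to $p$ and passing to a subsequence, we may assume
that $g_{\gamma,y_j}(s_j)=s_j+c(\gamma)\pm\delta$, with a fixed sign.

Let $\zeta_j=z_{n_j}(y_j)$. Lemma~\ref{l:twist} gives
$\sup|T_{\gamma,\zeta_j}-T_{\gamma,y_j}|=O(\rho_j^2)$. By
\eqref{e:close}, it follows that
\begin{equation}\label{e:shift}
g_{\gamma,\zeta_j}(s)=s+c(\gamma)\pm\delta+o(1)
\end{equation}
at $s=s_j$. By \eqref{e:slope} and \eqref{e:Livsic},
$g'_{\gamma,\zeta_j}(s_j)\to1$. By Lemma~\ref{l:affine}, \eqref{e:shift}
therefore holds uniformly for bounded $s-s_j$.

Take a compact interval $J\subset\cE$ with $|J|>\ell-\delta>\delta$. By
Lemma~\ref{l:fixed}, also $J-c(\gamma)\subset\cE$. By \eqref{e:strip},
for large $j$ the set $\W^s(F^{k_j}U)$ contains both
$\langle\zeta_j,J-c(\gamma)+k_j\rangle$ and
$\langle\gamma\zeta_j,J+k_j\rangle$. It is a union of strong stable
leaves, so it contains $\langle\zeta_j,J_j\rangle$, where
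\[
J_j=(J-c(\gamma)+k_j)\cup g_{\gamma,\zeta_j}^{-1}(J+k_j).
\]
By \eqref{e:shift}, $J_j$ is an interval of length $|J|+\delta+o(1)$.
By Lemma~\ref{l:long}, the set $h_{\zeta_j}(J_j)-k_j\subset\cE$ is an
interval whose length tends to $|J|+\delta>\ell$. This contradicts the
definition of $\ell$. So every $U$ is wide, and $F$ has (P).

\step{Step 6. From thick sets of times to all large times.}

Replacing $F$ by $F^{-1}$ if necessary, we now know that $F$ is
traversing and has (P). We use nothing else about $F$ in this step.

The first observation is classical \cite{Fu67}. By (P), $F$ is
transitive. So, given nonempty open sets $U_1,\dots,U_r$, there are a
nonempty open set $U_0$ and integers $m_i$ with $F^{m_i}U_0\subset U_i$.
Apply (P) to $U_0$, or to an $s$-disc in $U_0$. For any $s$-disc $\cD$
and any nonempty open set $U'$, we find that each of the following holds
for infinitely many $n>0$:
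\begin{align}
F^nU_i\cap\cD&\ne\varnothing\quad\text{for all }i=1,\dots,r,\label{e:sim1}\\
F^nU'\cap U_i&\ne\varnothing\quad\text{for all }i=1,\dots,r.\label{e:sim2}
\end{align}

Let $U,V\subset M^\circ$ be nonempty open sets. By Lemma~\ref{l:steer}(b)
there is $v\in V$ whose backward orbit is relatively compact in
$M^\circ$. Let $\alpha\subset V$ be a compact center arc with $v$ in its
interior. Then $\W^s_1(F^{-m}\alpha)\subset F^{-m}V$ for large $m$.

\smallskip\noindent\textbf{Case 1: $\inf_{m\ge0}|F^{-m}\alpha|>0$.}
The sets $\W^u_1(\W^s_1(F^{-m}\alpha))$ contain balls of a uniform
radius. So each contains a member of a fixed finite family
$U_1,\dots,U_r$ of nonempty open sets. Take a nonempty open set $U'$ with
closure in $U$. Take $n$ as in \eqref{e:sim2}, so large that
$\W^u_1(F^nU')\subset F^nU$. Then $F^nU$ meets $\W^s_1(F^{-m}\alpha)$ for
every $m\ge0$. Hence $F^{n+m}U$ meets $V$ for all large $m$.

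\smallskip\noindent\textbf{Case 2: $\inf_{m\ge0}|F^{-m}\alpha|=0$.}
We first find a periodic point in $V$. Along a sequence $m_j\to\infty$,
the arcs $F^{-m_j}\alpha$ converge to a point $v_\infty\in M^\circ$.
Let $B$ be a small ball about $v$. By (P), some $F^nB$ meets
$\W^s_1(v_\infty)$. For large $j$, a stable holonomy over a distance less
than $1$ therefore sends $F^{-m_j}\alpha$ into $F^nB$. So there is a
center arc $\alpha'\subset I_x$, as close to $\alpha$ as we wish, with
$F^{-k}\alpha'\subset B$ for $k=n+m_j$.

Both $x$ and $A^{-k}x$ are close to $\pi v$. The closing lemma gives a
point $q=A^kq$ closely shadowing $A^{-k}x,\dots,x$. By \eqref{e:shadow},
some arc $\alpha''\subset I_q$ close to $\alpha$ is mapped by $F^{-k}$
into a small neighborhood of $v$. If $B$ is small enough and $j$ is large
enough, then $F^{-k}\alpha''\subset\alpha''\subset V$. So $F^k$ has a
fixed point $v_0\in V$.

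A thick set contains multiples of $k$. By (P), each $F^k$-invariant leaf
$\W^s(F^iv_0)$ thus meets $U$. Choose $R$ such that $\W^s_R(F^iv_0)$
meets $U$ for every $i$. For large $m$, the set $F^{-m}V$ contains
$\W^s_R(F^{-m}v_0)$, and so it meets $U$.

In both cases $F^mU\cap V\ne\varnothing$ for all large $m$. Hence $F$ is
mixing.

\step{Step 7. Analytic maps.}

It remains to show that an analytic traversing map has an isolated
periodic point on the boundary. Take an orbit segment $w,\dots,F^nw$
going from very near $M_0$ to very near $M_1$. By specification, its
projection is $\epsilon$-shadowed by a point $q$ fixed by $A^k$, where
$k=n+n_0$ and $\epsilon,n_0$ do not depend on the segment. By
\eqref{e:shadow}, $F^k|_{I_q}$ is not the identity.

The point $q$ is an isolated fixed point of $A^k$. So the set $Z$ of
fixed points of $F^k$ near $I_q$ lies in $I_q$. It is compact and
semianalytic, hence a finite union of points and arcs. A real analytic
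curve has an even number of half-branches at each point \cite{Su71}.
So no arc component of $Z$ has an endpoint in $M^\circ$. Since
$Z\ne I_q$, the set $Z$ is finite, and $q$ is isolated.
Theorem~\ref{A} is proved. \qed

\section{Kan-type robust mixing}

Let $F$ be as in Theorem~\ref{B}. We may replace $F$ by $F^m$, $m\ne0$.
So we assume that $M_0$ contains fixed points $p,q$ with
\[
\chi=\varphi(p)<0<\nu=\varphi(q),
\]
and that the center leaf in the hypothesis is fixed. On that leaf, any
component of the set of non-fixed points has an endpoint $a\in M^\circ$.
Inverting $F$ and exchanging $p,q$ if necessary, we get a nontrivial
compact center arc $\alpha_0\subset M^\circ$ such that $F^{-m}\alpha_0$
shrinks to $a$. The mean value theorem gives points $\xi_m$ with
\begin{equation}\label{e:xi}
\xi_m\to a,\qquad F^m\xi_m\in\alpha_0,\qquad\varphi_m(\xi_m)\to\infty .
\end{equation}
Enlarge $K$ so that $\alpha_0\subset\inte K$. Steps 1--3 of
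Section~\ref{s:mix} apply to $p$, so $F$ has (P).

\begin{prop}\label{p:SH}
For every $u$-disc $\cD$ and every $L>0$, there are $w\in\cD$ and $n\ge1$
with $F^nw\in\inte K$ and $\varphi_n(w)>L$.
\end{prop}

\begin{proof}
We will find a neighborhood $O$ of $a$ and a constant $C_0$ such that,
for every nonempty open set $B\subset O$, some $w\in\cD$ and $n\ge0$
satisfy
\begin{equation}\label{e:cheap}
F^nw\in\W^s_2(B),\qquad\varphi_n(w)\ge-C_0 .
\end{equation}
The proposition then follows from \eqref{e:xi} and \eqref{e:dist}: take
for $B$ a very small neighborhood of $\xi_m$, with $m$ large, and use the
time $n+m$.

Apply Lemma~\ref{l:coord}(a) to $F^{-1}$ and $q$. It gives
$\Psi:\R\to I_q$ with $F^{-1}\Psi(s)=\Psi(s+1)$ and
$e^{\nu s}\Psi(s)\to1$. By Lemma~\ref{l:disc} for $F^{-1}$, the disc
$\W^s_1(a)$ meets $X=\W^u_R(\Psi(J_0))$ for some $R$ and some bounded
open interval $J_0$. Put $O=\W^s_1(X)$. This is an open neighborhood of
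$a$, relatively compact in $M^\circ$. Let $s_0,R_1$ be given by
Lemma~\ref{l:disc} for $\cD$.

Now fix $B$. The set $\W^s_1(B)\cap X$ contains a nontrivial center arc
$\alpha=H^u_{q,x}(\Psi(J))$. For large $l$, choose
$y_l\in D_0\cap\cL^s_1(A^{-l}x)$. Let $\langle y_l,J_l\rangle$ be the
image of $F^{-l}\alpha$ under stable holonomy. By Theorem~\ref{t:PSW},
the ratio of the heights of its endpoints tends to $e^{\nu|J|}$.
Therefore
\[
\min J_l\to\infty,\qquad|J_l|\to r:=\nu|J|/|\chi|>0 .
\]
By \eqref{e:dense}, there is a finite set $\Gamma_0\subset\Gamma$ such
that $\{\tau_\gamma:\gamma\in\Gamma_0\}+\Z$ is $r/8$-dense in $\R$.
Choose $n_1$, and then $n_2$, such that for all $\gamma\in\Gamma_0$ and
$y\in A^{-n_1}D_0$,
\[
|\Delta_\gamma(y)-\tau_\gamma|<r/8,\qquad
\lambda^{n_1}(1+d_s(y,\gamma y))<1,\qquad A^{-n_2}\gamma y\in D_0 .
\]

Let $l$ be large and put $y=A^{-n_1}y_l$. By \eqref{e:Delta}, there are
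$\gamma\in\Gamma_0$ and $k\in\Z$ such that $g_{\gamma,y}(J_l-n_1)$
contains the $r/8$-neighborhood of $s_0+k$. Here $k\to\infty$ as
$l\to\infty$. Lemma~\ref{l:disc} gives
\[
w\in\cD\cap\W^s_{R_1}\langle A^{-k}\gamma y,s\rangle,\qquad
|s-s_0|<\min(1,r/8).
\]
Then $F^{k+n_1}w\in\W^s_1\langle y_l,J_l\rangle\subset\W^s_2(F^{-l}\alpha)$.
With $n=k+n_1+l$ we get $F^nw\in\W^s_1(\alpha)\subset\W^s_2(B)$.

It remains to estimate $\varphi_n(w)$. Holonomies over bounded distances
are uniformly Lipschitz. So there is $C$, independent of $B$, with
\[
t(F^iw)\le Ce^{\chi i}\quad(0\le i\le k-n_2),\qquad
t(F^{n-i}w)\le Ce^{-\nu i}\quad(0\le i\le l).
\]
At most $n_1+n_2$ points of the orbit segment remain, and their heights
tend to $0$ as $l\to\infty$. For large $l$, the sum
$\sum_{i<n}t(F^iw)^\beta$ is thus bounded independently of $B$.
By the mean value theorem,
\[
\big|\varphi(v)-\log\big(t(Fv)/t(v)\big)\big|\le Ct(v)^\beta .
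\]
Hence $\varphi_n(w)\ge\log\big(t(F^nw)/t(w)\big)-C'$, with $C'$
independent of $B$. The height is bounded away from $0$ on $\W^s_2(O)$,
so \eqref{e:cheap} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\cU\subset\PHI^1(M)$ be a $C^1$ neighborhood of $F$ consisting of
boundary interconnected maps to which Lemma~\ref{l:steer} applies with
the same $K$. We will shrink $\cU$ finitely many times. For $G\in\cU$ and
$\sigma=s,u,cu$, let $\cB^\sigma_G(w,r)$ be the ball of radius $r$ about
$w$ in its $\sigma$-leaf, for the leaf metric. Strong stable and unstable
balls depend continuously on $(G,w)$.

\step{Step 1. Robust expansion along the center.}

Let $w\in K$. Apply Proposition~\ref{p:SH}, with $L$ large, to a $u$-disc
in $\cB^u_F(w,1/2)$. The resulting time is at least
$L/\|\varphi\|_\infty$. By bounded distortion along $\W^u$, for $G=F$
there are $n\ge1$ and $w'\in\inte K$ such that
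\begin{equation}\label{e:SH}
Z:=G^{-n}\big(\overline{\cB^u_G(w',1)}\big)\subset\cB^u_G(w,1),\qquad
\|DG^n|_{E^c}\|>2\ \text{ on }Z .
\end{equation}
For fixed $n$, the existence of such a $w'$ is an open condition on
$(G,w)$. Since $K$ is compact, we may assume that \eqref{e:SH} can be
achieved for all $G\in\cU$ and $w\in K$, with $n$ at most a constant
$n_0$.

\step{Step 2. Center-unstable balls of uniform size.}

Let $G\in\cU$ and let $U$ be a nonempty open set. After replacing $U$ by
an iterate, we have $U\supset\cB^u_G(w,1)$ with $w\in K$, by
Lemma~\ref{l:steer}. Iterating \eqref{e:SH} gives a point $u\in U$ that
returns to $\bigcup_{w\in K}\overline{\cB^u_G(w,1)}$ with gaps at most
$n_0$. Its center derivative at least doubles between consecutive
returns. So the forward orbit of $u$ stays in a compact set
$K_1\subset M^\circ$, and
\[
\|DG^{-m}|_{E^{cu}(G^nu)}\|\le C\mu^m\qquad(0\le m\le n).
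\]
For small $\cU$, the set $K_1$ and the constants $C$ and $\mu<1$ do not
depend on $G$ or $U$.

Fix $m_*$ with $C\mu^{m_*}<1/4$, and shrink $\cU$. By uniform continuity
there is $r\in(0,d(K_1,\partial M))$, independent of $G$ and $U$, such
that $\|DG^{-m_*}|_{E^{cu}}\|<1/2$ on $\cB^{cu}_G(G^nu,r)$ for all
$n\ge m_*$. Thus $G^{-n}\cB^{cu}_G(G^nu,r)$ shrinks to $u$, and
\begin{equation}\label{e:ball}
G^nU\supset\cB^{cu}_G(G^nu,r)\qquad\text{for all large }n .
\end{equation}

\step{Step 3. Intersections at all large times.}

By transversality, there is $r'>0$ such that $\cB^s_G(v',1)$ meets
$\cB^{cu}_G(v,r)$ whenever $G\in\cU$, $v\in K_1$ and $d(v,v')<r'$. Cover
$K_1$ by finitely many nonempty open sets $U_i$ of diameter less than
$r'$. By \eqref{e:sim1}, for each $w\in K$ there is $k\ge0$ such that
$F^{-k}\cB^s_F(w,1)$ meets every $U_i$. This condition is open in the map
and in $w$. After shrinking $\cU$, it holds for all $G\in\cU$ and
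$w\in K$, with $k$ depending on $w$. Then $G^{-k}\cB^s_G(w,2)$ meets
$\cB^{cu}_G(v,r)$ for every $v\in K_1$.

Let $V$ be a nonempty open set. By Lemma~\ref{l:steer},
$G^{-m}V\supset\cB^s_G(w,2)$ for some $m\ge0$ and $w\in K$.
By \eqref{e:ball}, $G^{n+k+m}U$ meets $V$ for all large $n$. Hence every
$G\in\cU$ is mixing.
\end{proof}

\end{document}
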